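# Embedded outliers in finite-rank multiplicative perturbations of rotationally invariant non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=A(I+T)$, where $A$ is a large rotationally invariant random matrix and $T$ has finite rank. Bousseyroux and Potters obtained the location, overlap and fluctuations of the eigenvalues of $M$ outside the spectrum of $A$. We extend this description to the edge and to the bulk. For arbitrary $A$, we prove a finite-$N$ bound on the overlap of every eigenvector with the spike. For normal $A$ with a two-dimensional spectrum, we show that the bound is attained. A solution of the outlier equation inside the spectrum then produces of order $\log N$ eigenvectors with overlaps of order $1/\log N$. We compute their largest overlap, their number and the Gaussian fluctuations of their position. The Baik–Ben Arous–Péché transition thus acquires an intermediate phase.

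---

A low-rank signal becomes visible in the spectrum of a large random matrix only when it is strong enough. For Hermitian matrices this is the Baik–Ben Arous–Péché (BBP) transition [3, 4]. Above a threshold, an eigenvalue leaves the bulk and its eigenvector has a macroscopic overlap with the spike. Below it, the overlap vanishes.

In the non-Hermitian setting, outliers have been located for single ring matrices [5] and deformed i.i.d. matrices [6]. Fyodorov [7] found the joint law of an eigenvalue and its eigenvector for the deformed Ginibre ensemble. The most general formulas are those of Bousseyroux and Potters, for additive [2] and multiplicative [1] perturbations of a rotationally invariant matrix.[^1] Write $G=(z-A)^{-1}$, and let $\tau$ be the normalized trace. According to Result 1 of [1], an outlier $z$ of $A(I+suu^*)$ and its unit eigenvector $\phi$ satisfy, for large $N$,

$$
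\tau(GA)=\frac1s,\qquad |\langle u,\phi\rangle|^2=\frac{|\tau(GA)|^2}{\tau(A^*G^*GA)},\qquad \operatorname{Var}z=\frac{\tau(A^*G^*GA)-|\tau(GA)|^2}{N\,|\tau(G^2A)|^2}. \tag{1}
$$

The threshold is conjectured there to be the curve on which this overlap vanishes.

These formulas concern points outside the spectrum. When the spectrum is two-dimensional, however, the first equation can also have solutions at the edge and in the bulk. At such points $\tau(A^*G^*GA)$ diverges, and (1) does not say what happens.

This paper treats those points. Result 1 turns the first two formulas of (1) into bounds for all eigenvectors of any rotationally invariant model. Results 2 and 3 give exact asymptotics for normal matrices, a class that contains the triangular example of [1]. In short, the overlap formula remains true through the edge and in the bulk, provided that the resolvent is regularized at scale $N^{-1/2}$ and $\phi$ is the best aligned eigenvector.

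Several tools come from earlier work. Bounding eigenvectors by a regularized Hermitian resolvent is a standard device in delocalization proofs, see [8]. Our pairing argument adapts the pairing of zeros and critical points of random polynomials [9–11], and Jensen's formula was used in that context in [12]. The scale $\sqrt{\log N/N}$ appears in [10, 11]. The local pairing in those works takes place where the limiting secular function is nonzero, whereas we work at its zeros. For real diagonal matrices, resonances caused by a rank-one term were studied in [13]. We are not aware of an earlier description of the logarithmic phase found here.

[^1]: This means that $UAU^*$ has the law of $A$ for every unitary $U$.

## 1. General setting and main results

Fix an integer $n$ and a constant $K\ge1$. Let $A$ be an $N\times N$ rotationally invariant matrix with $\|A\|\le K$. Let $T=VSV^*$ be deterministic, where $V^*V=I_n$ and $S$ is an $n\times n$ matrix with $\|S\|\le K$. Set

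$$
M=A(I+T),\qquad L=\log N,\qquad \ell=\sqrt{L/N},\qquad \tau=N^{-1}\operatorname{Tr}.
$$

An *eigenpair* is a pair $(z,\phi)$ with $M\phi=z\phi$ and $\|\phi\|=1$. We write $D(z,u)$ for a closed disc, and "w.h.p." for "with probability tending to one".

Put $Y=z-A$, and let $\sigma(z)$ be its smallest singular value. For $\eta>0$ define

$$
\begin{aligned}
t_\eta(z)&=\tau\big(Y^*(YY^*+\eta^2)^{-1}A\big),\\
H_\eta(z)&=\tau\big(A^*(YY^*+\eta^2)^{-1}A\big),\\
\nu_\eta(z)&=\eta^4\,\tau\big((Y^*Y+\eta^2)^{-2}\big).
\end{aligned} \tag{2}
$$

The first two regularize the traces in (1). The third measures the proportion of singular values of $Y$ below $\eta$.

**Result 1.** There is $C=C(n,K)$ such that, for large $N$, the following holds with probability at least $1-1/N$. Let $(z,\phi)$ be any eigenpair, and let $\eta\in[1/N,1]$ satisfy

$$
\epsilon:=\frac{C\ell}{\sqrt{(\sigma(z)^2+\eta^2)H_\eta(z)}}\le\frac12 .
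$$

**(i) Location.**
$$
\|(I-t_\eta(z)S)V^*\phi\|^2\le C\big(\nu_\eta(z)+\ell^2\big). \tag{3}
$$

**(ii) Eigenvector alignment.**
$$
(1-\epsilon)\frac{\sigma(z)^2}{\sigma(z)^2+\eta^2}\ \le\ H_\eta(z)\,\|T\phi\|^2\ \le\ 1+2\epsilon. \tag{4}
$$

**Remarks.**

- Neither $A$ nor $T$ is assumed normal, and no lower bound on $\sigma(z)$ is needed. If $T=suu^*$ with $s\neq0$ fixed, and $\sigma(z)$ and $\tau(A^*A)$ are bounded below, then $\eta=1/N$ gives the first two formulas of (1) with error $O(\ell)$.

- Let $S$ be fixed and normal, and let $P$ project onto the eigenspace of $T$ for an eigenvalue $s\ne0$. Suppose that $A$ converges in $*$-moments, in probability, to a nonzero deterministic limit. Let $H_0(z)\in(0,\infty]$ be the limit of $H_\eta(z)$ as $N\to\infty$ and then $\eta\to0$.

  If $z\neq0$ and $H_0(z)<\infty$, then $t_\eta(z)$ has a limit $t_0(z)$ by dominated convergence. Moreover $\nu_\eta(z)\to0$, because $z=Y+A$ gives $|z|^2\nu_\eta\le\eta^2(1+\sqrt{H_\eta})^2$. Hence all eigenvectors whose eigenvalues tend to $z\ne0$ satisfy
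  $$
  \|P\phi\|^2\le\frac{\mathbf 1\{t_0(z)=1/s\}}{|s|^2H_0(z)}+o(1),
  $$
  where the fraction is zero if $H_0(z)=\infty$. This is the subcritical half of the transition proposed in [1]: where the overlap in (1) vanishes, no eigenvector is macroscopically aligned with the spike.

- A positive density of singular values of $Y$ at zero corresponds to $H_\eta(z)\ge c/\eta$. If this holds at $\eta=N^{-\alpha}$ with $0<\alpha<1$, then (4) gives $\|T\phi\|^2=O(N^{-\alpha})$. For normal matrices $H_\eta$ diverges only logarithmically, and the picture is different.

From now on $A$ is normal. We assume that there is a probability density $\rho\le K$, supported in $D(0,K)$, such that the eigenvalues $\lambda_j$ of $A$ satisfy

$$
\mathbb E\exp\sum_j f(\lambda_j)\le\exp\Big(N\int(e^f-1)\rho\Big) \tag{5}
$$

for every bounded measurable real $f$.

Condition (5) holds for independent eigenvalues, by $1+x\le e^x$. It also holds for the random normal matrix model on a disc, whose eigenvalues have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_je^{-NQ(\lambda_j)}$. Indeed, let $p_k$ be the weighted orthonormal polynomials of that model. The Andréief and Hadamard inequalities bound the left side of (5) by $\prod_{k<N}\int e^f|p_k|^2$, so (5) holds with $\rho=N^{-1}\sum_{k<N}|p_k|^2$.

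For every $z\in\mathbb C$, set

$$
\mathfrak t(z)=\int\frac{\lambda}{z-\lambda}\rho(\lambda)\,d^2\lambda,\qquad
\mathsf H(z)=\int\frac{|\lambda|^2}{|z-\lambda|^2+1/N}\rho(\lambda)\,d^2\lambda. \tag{6}
$$

As in [1], $T$ is now normal. Let $s\ne0$ be an eigenvalue of $S$ of multiplicity $m$, at distance at least $1/K$ from the other eigenvalues of $S$. Let $P$ project onto the corresponding eigenspace of $T$.

A *regular solution* is a point $z_*\in D(0,K)$ such that $\mathfrak t(z_*)=1/s$ and $\mathfrak t$ is $K$-Lipschitz on $D(z_*,1/K)$. We call it

- *embedded* if $|z_*|\ge1/K$ and $\int_{D(z_*,u)}\rho\ge u^2/K$ for all $K\ell\le u\le1/K$;
- *detached* if $\operatorname{dist}(z_*,\operatorname{supp}\rho)/\ell\to\infty$ and $|\mathfrak t'(z_*)|\ge1/K$.

The data $\rho$, $S$, $s$ and $z_*$ may depend on $N$. In particular, embedded solutions include points within $O(\ell)$ of a sharp edge, on either side of it. We write $W_R=D(z_*,R\ell)$.

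**Result 2.**

**(i) Embedded solutions.** If $z_*$ is embedded, then $\mathsf H(z_*)\asymp\log N$. For every fixed $R\ge2K$,
$$
|s|^2\,\mathsf H(z_*)\max_{(z,\phi):\,z\in W_R}\|P\phi\|^2\longrightarrow1\quad\text{in probability}. \tag{7}
$$

**(ii) Detached solutions.** If $z_*$ is detached, the probability that $W_R$ contains exactly $m$ eigenvalues tends to one as $N\to\infty$ and then $R\to\infty$. For fixed $R$, the quantity $|s|^2\mathsf H(z_*)\|P\phi\|^2$ tends to $1$ in probability, uniformly over eigenpairs with $z\in W_R$.

**(iii) Largest overlap in the whole spectrum.** Let $\rho$ and $S$ be independent of $N$, and let $s\neq-1$. Put $Z=\{z:\mathfrak t(z)=1/s\}$, and let $\mathcal O_N$ be the maximum of $\|P\phi\|^2$ over all eigenpairs.

If $Z$ is empty, then $\mathcal O_N=O(\log N/N)$ w.h.p. If $Z$ is nonempty and $\rho$ is positive and Hölder continuous near $Z$, then
$$
\mathcal O_N\log N\longrightarrow\frac1{\pi|s|^2\min_{z\in Z}|z|^2\rho(z)}\quad\text{in probability}. \tag{8}
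$$

**Remarks.**

- Since $|\mathfrak t(z_*)|^2=|s|^{-2}$, the overlap in (i) and (ii) is $|\mathfrak t(z_*)|^2/\mathsf H(z_*)$. This is the second formula of (1), regularized at scale $N^{-1/2}$. No nondegeneracy of $\mathfrak t$ is needed in (i). The value $s=-1$ is allowed there, which extends the overlap formula in Result 2(ii) of [1] to the bulk.

- The function $\mathfrak t$ is $C^1$ wherever $\rho$ is locally Hölder, by the classical regularity of Newtonian potentials. It is globally Lipschitz if $\rho$ is Hölder on the closure of a smooth bounded domain and zero outside [14]. For the uniform law on a polygon, it is locally Lipschitz away from the vertices.

- Suppose that $z_*$ approaches a nonzero smooth boundary point, where $\rho$ jumps from $\rho_0>0$ to $0$. Let its distance to the boundary be $N^{-\beta}$, with $\beta>0$. Integration in polar coordinates gives
  $$
  \mathsf H(z_*)\sim\alpha\,\pi|z_*|^2\rho_0\log N,\qquad
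  \alpha=\begin{cases}\min(\beta,\tfrac12)&\text{outside the support},\\ 1-\min(\beta,\tfrac12)&\text{inside the support}.\end{cases}
  $$
  Thus the overlap of an incoming outlier decays like the inverse logarithm of its distance to the edge. At the edge it is twice the bulk value for the same $s$, $|z_*|$ and density.

- Let $\rho$ be uniform on $D(1,1)$. Then $\mathfrak t(z)=|z|^2-z-1$ inside the disc and $\mathfrak t(z)=1/(z-1)$ outside. There are three phases on the negative real axis:

  | Range of $s$ | Largest overlap $\mathcal O_N$ |
  |---|---|
  | $-4/5<s<0$ | $O(\log N/N)$ |
  | $-1<s\le-4/5$ | $\sim 4\big/\big(s^2(1-\sqrt{5+4/s})^2\log N\big)$ |
  | $s<-1$ | of order one, with an outlier at $1+s$ |

  The outlier disappears at $s=-1$, but the enhanced overlap persists up to a second threshold, at $s=-4/5$.

- For fixed $\rho$, a solution outside the support is always accompanied by a solution on the support. Otherwise $1-s\mathfrak t$ would have finitely many zeros, all of positive index, although its winding number on a large circle is zero.

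We next describe the eigenvectors near an embedded solution. List the eigenvalues $z_k$ of $M$ with multiplicity, choose unit eigenvectors $\phi_k$, and set

$$
w_k=\frac{z_k-z_*}{\ell},\qquad \theta_k=|s|^2\mathsf H(z_*)\|P\phi_k\|^2,\qquad \kappa=\frac{\mathsf H(z_*)}{L}.
$$

Thus $\theta_k$ is the overlap relative to its maximum (7). For an $m\times m$ matrix $F$ and $\zeta\in\mathbb C^m$, put

$$
\Theta(F,\zeta)=\frac{\kappa\|F^{-1}\zeta\|^2}{1+\kappa\|F^{-1}\zeta\|^2},
$$

with the value $1$ if $F$ is singular.

**Result 3.** Let $z_*$ be embedded. On a possibly enlarged probability space, there is a random $m\times m$ matrix $\Gamma=\gamma I+\sqrt\kappa\,\mathcal G$ with the following properties.

**(i) Fluctuations.** The scalar $\gamma$ is a centred function of the spectrum of $A$, and $\mathbb E|\gamma|^2\le\kappa+o(1)$. The conditional law of $\mathcal G$ given this spectrum converges in probability to that of a matrix with independent standard complex Gaussian entries. If the $\lambda_j$ are i.i.d., then $\gamma/\sqrt\kappa$ is also asymptotically standard complex Gaussian.

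**(ii) Joint distribution of positions and overlaps.** Put
$$
F(w)=\frac{\mathfrak t(z_*+\ell w)-1/s}{\ell}\,I+\Gamma .
$$
Let $\zeta$ be an independent standard complex Gaussian vector in $\mathbb C^m$. For every continuous compactly supported $\psi$ on $\mathbb C\times[0,\infty)$,
$$
\frac1L\sum_k\psi(w_k,\theta_k)-\int\mathbb E_\zeta\,\psi\big(w,\Theta(F(w),\zeta)\big)\,\rho(z_*+\ell w)\,d^2w\longrightarrow0 \tag{9}
$$
in probability.

**(iii) Number of aligned eigenvectors.** Let $m=1$, let $\rho$, $s$ and $z_*$ be fixed, and let $\rho$ be positive and Hölder near $z_*$. Put
$$
a=\partial\mathfrak t(z_*),\qquad b=\bar\partial\mathfrak t(z_*)=\pi z_*\rho(z_*),\qquad J=|a|^2-|b|^2,
$$
and assume $J\ne0$. For $0<\theta<1$, the points $w_k$ with $\theta_k\ge\theta$ have, in the sense of (9), the density
$$
L\,\rho(z_*)\exp\Big(-\frac{\theta}{(1-\theta)\kappa}\big|a(w-w_0)+b\,\overline{(w-w_0)}\big|^2\Big),\qquad w_0=\frac{b\bar\Gamma-\bar a\Gamma}{J}. \tag{10}
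$$
Their number satisfies
$$
\frac{\#\{k:|w_k|\le R,\ \theta_k\ge\theta\}}{\log N}\longrightarrow\frac{|b|^2}{|J|}\,\frac{1-\theta}{\theta} \tag{11}
$$
in probability, as $N\to\infty$ and then $R\to\infty$.

**Remarks.**

- In the bulk, the single outlier is replaced by a Gaussian cloud of eigenvalues centred at $z_*+\ell w_0$. Given the spectrum of $A$, this centre is asymptotically Gaussian with variance
  $$
  \frac{\mathsf H(z_*)}{N}\,\frac{|a|^2+|b|^2}{J^2}.
  $$
  Formally setting $b=0$ recovers the leading term of the third formula in (1). For i.i.d. eigenvalues, the unconditional variance is twice as large.

- For non-normal $A$ we prove only Result 1. We claim no matching lower bound at the edge or in the bulk for that class.

## Appendix A. Proofs

Constants $c,C$ may depend on $n$, $K$ and $R$. We write $O_P$ and $o_P$ for orders in probability. By rotational invariance, we may take $V$ to be a Haar isometry independent of $A$.

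### A.1 Proof of Result 1

Condition on $A$. Let $X$ be a deterministic Hermitian matrix, and let $v=\xi/\|\xi\|$ with $\xi$ standard complex Gaussian in $\mathbb C^N$. Then

$$
v^*Xv-\tau X=\frac{\xi^*(X-\tau X)\xi}{\|\xi\|^2}.
$$

The numerator is a weighted sum of independent centred exponential variables, and $\|\xi\|^2\ge N/2$ with probability $1-e^{-cN}$. Apply Bernstein's inequality, polarize, and split a general $X$ into Hermitian and anti-Hermitian parts. With probability $1-O(N^{-30})$, this gives

$$
\|V^*XV-\tau(X)I\|\le C_0\big(\ell\sqrt{\tau(X^*X)}+\ell^2\|X\|\big). \tag{12}
$$

We use (12) for $X=B$, $X_1$ and $Q^2$, where

$$
B=A^*(YY^*+\eta^2)^{-1}A,\qquad X_1=Y^*(YY^*+\eta^2)^{-1}A,\qquad Q=\eta^2(Y^*Y+\eta^2)^{-1}.
$$

These matrices are $O(N^4)$-Lipschitz in $(z,\eta)$ on $|z|\le K+K^2$, $1/N\le\eta\le1$. This range of $z$ contains the spectrum of $M$. A net of mesh $N^{-7}$ therefore makes (12) uniform, up to an additive error $N^{-2}$, with probability at least $1-1/N$.

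We have

$$
\|B\|\le\frac{K^2}{\sigma^2+\eta^2},\qquad \tau(B^2)\le\|B\|H_\eta,\qquad X_1^*X_1\le B,\qquad 0\le Q\le I.
$$

The condition $\epsilon\le1/2$ gives $\ell^2\|B\|\le(K\epsilon/C)^2H_\eta$. It also gives $\epsilon H_\eta\ge c\ell^2$, which absorbs the error $N^{-2}$. If the constant $C$ in the definition of $\epsilon$ is large enough, we obtain

$$
\|V^*BV-H_\eta I\|\le\epsilon H_\eta,\qquad
\|V^*X_1V-t_\eta I\|\le C_1\ell\sqrt{H_\eta},\qquad
\|V^*Q^2V\|\le C_1(\nu_\eta+\ell^2), \tag{13}
$$

where $C_1$ does not depend on $C$.

For an eigenpair, put $x=V^*\phi$ and $y=Sx$. Then $Y\phi=AVy$ and $\|y\|=\|T\phi\|$. Hence

$$
y^*V^*BVy=\phi^*Y^*Y(Y^*Y+\eta^2)^{-1}\phi\in\Big[\frac{\sigma^2}{\sigma^2+\eta^2},\,1\Big].
$$

Together with the first bound in (13), this proves (4).

Next, $\phi=X_1Vy+Q\phi$. Therefore

$$
(I-t_\eta S)x=(V^*X_1V-t_\eta I)y+V^*Q\phi .
$$

By (4), $\|y\|^2\le2/H_\eta$. Also $\|V^*Q\phi\|^2\le\|V^*Q^2V\|$. The last two bounds in (13) now give (3). ∎

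### A.2 Estimates in the whole plane

In the rest of the appendix, $A$ and $T$ are normal and (5) holds. We work in an eigenbasis of $A$ and take $S=sI_m\oplus S'$. For $x\in\mathbb C^n$, let $x'$ denote its first $m$ coordinates, so that $\|P\phi\|=\|(V^*\phi)'\|$.

Write $V=\Xi(\Xi^*\Xi)^{-1/2}$. The rows of $\Xi$ are $\xi_j^*$, where the $\xi_j\in\mathbb C^n$ are independent standard complex Gaussian vectors, independent of the spectrum. With $\Sigma=\Xi^*\Xi/N=I+O_P(N^{-1/2})$, we have

$$
T=N^{-1}\Xi S_N\Xi^*,\qquad S_N=\Sigma^{-1/2}S\Sigma^{-1/2}=S+o_P(\ell).
$$

Sylvester's identity gives

$$
\Delta(z):=\frac{\det(z-M)}{\det(z-A)}=\det\big(I-\mathcal T(z)S_N\big),\qquad
\mathcal T(z)=\frac1N\sum_j\frac{\lambda_j}{z-\lambda_j}\xi_j\xi_j^*. \tag{14}
$$

**Lemma 1.**

(a) For bounded $f$, the sum $\sum_jf(\lambda_j,\xi_j)$ has mean $N\int\mathbb E_\xi f\,\rho$ and variance at most $N\int\mathbb E_\xi|f|^2\rho$.

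(b) For bounded $f=f(\lambda)$ and $y\ge1$, with probability at least $1-Ce^{-y}$,
$$
\Big\|\frac1N\sum_jf(\lambda_j)\xi_j\xi_j^*-\Big(\int f\rho\Big)I\Big\|\le C\Big(\sqrt{\frac yN\int|f|^2\rho}+\frac yN\|f\|_\infty\Big).
$$
The same bound holds without the factors $\xi_j\xi_j^*$.

*Proof.* Condition on the spectrum, and apply (5) to $\log\mathbb E_\xi e^{uf}$. For real $f$ and small real $u$, this gives

$$
\mathbb E\exp\Big(u\sum_jf(\lambda_j,\xi_j)\Big)\le\exp\Big(N\int\mathbb E_\xi(e^{uf}-1)\rho\Big).
$$

Expanding at $u=0$ proves (a). For (b), apply the inequality to the real and imaginary parts of each entry of $f(\lambda)\xi\xi^*$. These entries have exponential tails. The centred log-moment generating function is therefore at most $Cu^2N\int|f|^2\rho$ for $|u|\le c/\|f\|_\infty$, and Chernoff's bound concludes. ∎

**Lemma 2.** W.h.p., every eigenpair satisfies

$$
\big(|1-s\mathfrak t(z)|-C\ell\sqrt L\big)\|P\phi\|\le C\ell. \tag{15}
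$$

For each fixed $c>0$, w.h.p. and uniformly over eigenpairs with $\mathsf H(z)\ge cL$,

$$
|s|^2\mathsf H(z)\|P\phi\|^2\le1+o(1). \tag{16}
$$

*Proof.* Take $\eta=\Lambda\ell$, with $\Lambda$ a large constant. The quantities in (2) are averages $N^{-1}\sum_jf(\lambda_j)$. Since $\rho\le K$, the corresponding functions satisfy:

| | $\Vert f\Vert_\infty$ | $\int\vert f\vert^2\rho$ | $\int f\rho$ |
|---|---|---|---|
| $H_\eta$ | $O(\ell^{-2})$ | $O(\ell^{-2})$ | $\mathsf H(z)+O(\log L)$ |
| $t_\eta$ | $O(\ell^{-1})$ | $O(L)$ | $\mathfrak t(z)+O(\ell)$ |
| $\nu_\eta$ | $\le1$ | $O(\ell^2)$ | $O(\ell^2)$ |

Apply Lemma 1(b) with $y=CL$ on a net of polynomial size. W.h.p., uniformly in $|z|\le K+K^2$,

$$
|H_\eta-\mathsf H|\le C\log L,\qquad |t_\eta-\mathfrak t|\le C\ell\sqrt L,\qquad \nu_\eta\le C\ell^2.
$$

Since $\rho\le K$, we have $\int|\lambda|^2\rho\ge c$. Thus w.h.p. $H_\eta\ge c\,\tau(A^*A)\ge c'$, with $c'$ independent of $\Lambda$. It follows that $\epsilon\le C/(\Lambda\sqrt{H_\eta})\le1/2$ for large $\Lambda$, and that $\epsilon\to0$ where $\mathsf H\ge cL$.

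Now (3) gives (15). The bound (4), together with $\|T\phi\|\ge|s|\|P\phi\|$, gives (16). ∎

### A.3 The secular matrix near a solution

Let $z_*$ be a regular solution, and fix $R\ge1$. Since $\mathfrak t$ is bounded, $|s|\ge c$. Always $\kappa\le C$. If $z_*$ is embedded, integration over concentric discs gives

$$
\mathsf H(z_*)\ge c\int_{K\ell}^{1/(2K)}\frac{du}{u}\ge c'L,
$$

so that $\kappa\ge c'$.

We truncate the kernels slightly below the mean eigenvalue spacing. Set

$$
r=N^{-1/2}L^{-1/8}=\ell L^{-5/8},\qquad p(w)=\max(|w|,r)^{-2},\qquad k(w)=\bar w\,p(w),
$$

$$
\mathcal T_r(z)=\frac1N\sum_j\lambda_jk(z-\lambda_j)\xi_j\xi_j^*,\qquad
\mathcal H_r(z)=\frac1N\sum_j|\lambda_j|^2p(z-\lambda_j)\xi_j\xi_j^*.
$$

The kernel $k(w)$ is the average of $1/w'$ over $w'\in D(w,r)$. Hence $\mathbb E\mathcal T_r=\mathfrak t_rI$, where $\mathfrak t_r(z)$ is the average of $\mathfrak t$ over $D(z,r)$. Near $z_*$, the function $\mathfrak t_r$ is $K$-Lipschitz and $|\mathfrak t_r-\mathfrak t|\le Kr$.

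Define

$$
\widetilde\Gamma=\ell^{-1}\big(\mathcal T_r(z_*)-\mathfrak t_r(z_*)I\big),
$$

and let $\Gamma$ be its upper left $m\times m$ block. This also defines $F(w)$.

**Lemma 3.** We have $\widetilde\Gamma=O_P(1)$. Uniformly in $z\in W_R$,

$$
\mathcal T_r(z)=\mathfrak t(z)I+\ell\widetilde\Gamma+o_P(\ell),\qquad
\mathcal H_r(z)=\mathsf H(z_*)I+o_P(L), \tag{17}
$$

and $\mathsf H(z)=\mathsf H(z_*)+O(\log L)$.

*Proof.* The first claim follows from Lemma 1(b) and $\int p(z_*-\lambda)\rho\le CL$.

For $z\in W_R$, each of the kernels $p(z-\lambda)$ and $(|z-\lambda|^2+1/N)^{-1}$ has integral $O(\log L)$ over $W_{2R}$. Outside $W_{2R}$, each equals $|z_*-\lambda|^{-2}+O(\ell|z_*-\lambda|^{-3})$. This proves the last claim. It also gives $\mathbb E\mathcal H_r(z)=(\mathsf H(z_*)+O(\log L))I$.

Take a net of $W_R$ with mesh $\ell L^{-3}$. It has $O(L^6)$ points. At each of them, apply Lemma 1(b) with $y=10\log L$ to two functions.

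- For $f=\lambda\big(k(z-\lambda)-k(z_*-\lambda)\big)$, we have $\|f\|_\infty\le C/r$. Outside $W_{2R}$ we have $|f|\le C\ell|z_*-\lambda|^{-2}$, so $\int|f|^2\rho\le C\log L$. The deviation is $O(\ell L^{-3/8}\log L)$.
- For $f=|\lambda|^2p(z-\lambda)$, both $\|f\|_\infty$ and $\int f^2\rho$ are $O(r^{-2})$. The deviation is $O(L^{1/4}\log L)$.

This proves (17) on the net. To interpolate, note that $|\nabla k|\le Cp$ and $|\nabla p|\le Cp/r$. Also $p(z-\lambda)\le CL^{5/4}p(z_*-\lambda)$ for $z\in W_R$, and

$$
\frac1N\sum_jp(z_*-\lambda_j)\|\xi_j\|^2=O_P(L).
$$

The interpolation errors are therefore $O_P(\ell L^{-3/4})$ for $\mathcal T_r$ and $O_P(L^{-1/8})$ for $\mathcal H_r$. ∎

**Lemma 4.** If $z_*$ is embedded, then Result 3(i) holds. Moreover, for each fixed $\delta>0$,

$$
\sup_w\ \mathbb P\big(\sigma_{\min}(F(w))\le\delta\ \big|\ \lambda_1,\dots,\lambda_N\big)\le C\delta^2+o_P(1). \tag{18}
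$$

*Proof.* Put $c_j=\lambda_jk(z_*-\lambda_j)$. Then $\Gamma=\gamma I+\sqrt\kappa\,\mathcal G$, where

$$
\gamma=\frac{\sum_jc_j-N\mathfrak t_r(z_*)}{\sqrt{NL}},\qquad
\sqrt\kappa\,\mathcal G=\frac1{\sqrt{NL}}\sum_jc_j(\xi_j'\xi_j'^{\,*}-I).
$$

As in Lemma 3, $\int|\lambda k(z_*-\lambda)|^2\rho=\mathsf H(z_*)+O(\log L)$.

Next, $\partial k(w)=-w^{-2}\mathbf 1_{|w|>r}$. Writing $\lambda^2=z_*\lambda-\lambda(z_*-\lambda)$ and using the Lipschitz bound on $\mathfrak t_r$, we get

$$
\int\lambda^2k(z_*-\lambda)^2\rho=-z_*\,\partial\mathfrak t_r(z_*)+O(1)=O(1).
$$

By Lemma 1(a), the sums $(NL)^{-1}\sum|c_j|^2$ and $(NL)^{-1}\sum c_j^2$ have variance $O(L^{-7/4})$. Hence

$$
\frac1{NL}\sum_j|c_j|^2=\kappa+o_P(1),\qquad
\frac1{NL}\sum_jc_j^2=o_P(1),\qquad
\max_j\frac{|c_j|}{\sqrt{NL}}\le CL^{-3/8}.
$$

The entries of $\xi'\xi'^*-I$ are orthonormal in $L^2$. Lyapunov's central limit theorem, applied conditionally on the spectrum, gives the claim on $\mathcal G$. The same integrals give the claims on $\gamma$, by Lemma 1(a) and, in the i.i.d. case, by Lyapunov's theorem.

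Finally, let $\mathcal G_\infty$ be a standard complex Gaussian matrix. For any scalar $\mu$,

$$
\mathbb P\big(\sigma_{\min}(\mathcal G_\infty+\mu I)\le\delta\big)\le m^2\delta^2 .
$$

Indeed, on this event some column is within $\sqrt m\,\delta$ of the span of the others. Since $\sigma_{\min}$ is $1$-Lipschitz, convergence in the bounded-Lipschitz metric transfers the bound to $\mathcal G$, uniformly in $\mu$. This proves (18). ∎

We record one algebraic fact. For an $n\times n$ matrix $E$ with upper left block $E_{11}$, put

$$
\mathcal K[E]=I-(s^{-1}I+\ell E)S_N .
$$

Uniformly over bounded $E$,

$$
\mathcal K[E]=\begin{pmatrix}-s\ell E_{11}+o_P(\ell)&O_P(\ell)\\ O_P(\ell)&I-S'/s+O_P(\ell)\end{pmatrix}. \tag{19}
$$

The matrix $I-S'/s$ has a bounded inverse. The Schur complement formula gives

$$
\ell^{-m}\det\mathcal K[E]=(-s)^m\det(I-S'/s)\det E_{11}+o_P(1). \tag{20}
$$

If $E_{11}^{-1}$ is also bounded, it gives

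$$
\ell\,\mathcal K[E]^{-1}=(-s^{-1}E_{11}^{-1})\oplus0+o_P(1). \tag{21}
$$

For arbitrary $E$, Hadamard's inequality on the columns shows that, on the event $\|S_N-S\|\le\ell$,

$$
|\det\mathcal K[E]|\le C\ell^m(1+\|E\|)^n. \tag{22}
$$

### A.4 Pairing of eigenvalues

Let $z_*$ be embedded. Fix $\delta>0$ and put $v_i=(\lambda_i-z_*)/\ell$. An index $i$ with $\lambda_i\in W_R$ is *good* if

- no other $\lambda_j$ lies in $D(\lambda_i,2r)$;
- $\|\xi_i\|\le1/\delta$;
- $\sigma_{\min}(F(v_i))\ge\delta$.

Otherwise it is *bad*.

**Lemma 5.** W.h.p., for every good $i$, the disc $D(\lambda_i,r)$ contains exactly one eigenvalue of $M$, counted with multiplicity. Its relative overlap is $\Theta(F(v_i),\xi_i')+o_P(1)$, uniformly in $i$.

*Proof.* Let $\mathcal T^{(i)}$ be $\mathcal T$ without its $i$-th term, and put $\mathcal K_i=I-\mathcal T^{(i)}S_N$.

On $D(\lambda_i,r)$, the matrices $\mathcal T^{(i)}$ and $\mathcal T_r$ differ only by the $i$-th term of the latter. That term has norm $O(1/(Nr))=o(\ell)$. Lemma 3, applied with $R+1$, and the Lipschitz bound give $\mathcal K_i(z)=\mathcal K[E]$, with $E=O_P(1)$ and $E_{11}=F(v_i)+o_P(1)$. By (21), uniformly on this disc,

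$$
\ell\,\mathcal K_i(z)^{-1}=\big(-s^{-1}F(v_i)^{-1}\big)\oplus0+o_P(1). \tag{23}
$$

By (14) and the matrix determinant lemma,

$$
\det(z-M)=\prod_{j\ne i}(z-\lambda_j)\,\det\mathcal K_i(z)\,\Big(z-\lambda_i-\frac{\lambda_i}{N}\xi_i^*S_N\mathcal K_i(z)^{-1}\xi_i\Big).
$$

The last term in the bracket is holomorphic on the disc. By (23) it is $O_P(1/(N\ell))=O_P(rL^{-3/8})$. Rouché's theorem gives exactly one zero $z$.

At this zero, define

$$
x=\frac{\mathcal K_i(z)^{-1}\xi_i}{\sqrt N},\qquad
\chi_i=1,\qquad
\chi_j=\frac{\lambda_j}{z-\lambda_j}\,\frac{\xi_j^*S_Nx}{\sqrt N}\quad(j\ne i).
$$

Then $\Xi^*\chi/\sqrt N=\mathcal K_ix+\mathcal T^{(i)}S_Nx=x$. It follows coordinate by coordinate that $M\chi=z\chi$, and that $V^*\chi=\Sigma^{-1/2}x$.

Let $\mathcal H^{(i)}$ be $\mathcal H_r$ without its $i$-th term, whose norm is $O(L^{1/4})$. Then

$$
\|\chi\|^2=1+(S_Nx)^*\mathcal H^{(i)}(z)S_Nx .
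$$

By (23), $\sqrt L\,x=-s^{-1}\big(F(v_i)^{-1}\xi_i',\,0\big)+o_P(1)$. With $q=\|F(v_i)^{-1}\xi_i'\|^2$, Lemma 3 gives

$$
\|\chi\|^2=1+\kappa q+o_P(1),\qquad |s|^2\mathsf H(z_*)\|P\chi\|^2=\kappa q+o_P(1).
$$

The ratio of these two quantities is the relative overlap. ∎

We call the eigenvalues given by Lemma 5 *paired*. They are distinct, since the discs are disjoint. The next lemma shows that they account for almost all eigenvalues in the window.

**Lemma 6.** For every $\epsilon>0$ and all sufficiently small $\delta$, the following holds with probability at least $1-\epsilon$ for large $N$. There are at most $\epsilon L$ bad indices, and at most $\epsilon L$ unpaired eigenvalues in $W_{R/2}$.

*Proof.* *Bad indices.* By Lemma 1(a), the number $\mathcal N$ of points $\lambda_j$ in any set satisfies $\mathbb E\,\mathcal N(\mathcal N-1)\le(\mathbb E\mathcal N)^2$. Consider the $O(L^{5/4})$ discs of radius $3r$ centred on an $r$-net of $W_R$. Each contains on average $O((Nr^2)^2)=O(L^{-1/2})$ pairs. Hence the first condition fails for $O(L^{3/4})$ indices on average.

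The second condition fails for $O(\delta^2L)$ indices on average. By (18), the conditional mean number of failures of the third is at most

$$
(C\delta^2+o_P(1))\,\#\{i:\lambda_i\in W_R\},
$$

and this last count has mean $O(L)$. Markov's inequality proves the first assertion.

*Unpaired eigenvalues.* Put $\omega(z)=\log^+(R\ell/|z-z_*|)$. Jensen's formula for (14) reads

$$
\sum_k\omega(z_k)-\sum_i\omega(\lambda_i)=\frac1{2\pi}\int_0^{2\pi}\log|\Delta(z_*+R\ell e^{i\vartheta})|\,d\vartheta-\log|\Delta(z_*)|. \tag{24}
$$

At each point $z$ we have $\mathbb E\|\mathcal T(z)-\mathcal T_r(z)\|\le Cr$. By Lemma 3, the average of $\ell^{-1}\|\mathcal T-s^{-1}I\|$ over the circle is therefore $O_P(1)$. By (22), the integral term in (24) is at most $m\log\ell+O_P(1)$.

With probability $1-O(L^{-1/4})$, no $\lambda_j$ lies in $D(z_*,r)$, and then $\mathcal T(z_*)=\mathcal T_r(z_*)$. By (20) and (18), $\log|\Delta(z_*)|=m\log\ell+O_P(1)$. The right side of (24) is thus bounded above by $O_P(1)$.

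If $z$ is paired with $\lambda_i$, then $\omega(\lambda_i)-\omega(z)\le r/|\lambda_i-z_*|$. The sum of these bounds over $\lambda_i\in W_R$ has mean $O(Nr\ell)=o(L)$. Subtracting the paired terms from (24) and using the Cauchy–Schwarz inequality, we find

$$
\sum_{k\ \text{unpaired}}\omega(z_k)\le\big(\#\{\text{bad indices}\}\big)^{1/2}\Big(\sum_i\omega(\lambda_i)^2\Big)^{1/2}+o_P(L).
$$

The last sum has mean $O(L)$. Since $\omega\ge0$ everywhere and $\omega\ge\log2$ on $W_{R/2}$, the second assertion follows from the first. ∎

### A.5 Proof of Result 2

**Proof of (i).** The order of $\mathsf H(z_*)$ was obtained in A.3. The upper bound in (7) follows from (16) and the last claim of Lemma 3.

For the lower bound, fix $\epsilon>0$. By the Lipschitz bound and the tightness of $\Gamma$, there is $\Lambda_1$ such that $\sup_{|w|\le K}\|F(w)\|\le\Lambda_1$ with probability at least $1-\epsilon$. Choose $\Lambda_2$ such that $\kappa\Lambda_2^2/\Lambda_1^2\ge1/\epsilon$ for all large $N$.

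Since $z_*$ is embedded, Lemma 1(a) shows that w.h.p. at least $c(\Lambda_2)L$ indices satisfy $|v_i|\le K$ and $\|\xi_i'\|\ge\Lambda_2$. By Lemma 6, for small $\delta$, one of them is good with probability at least $1-2\epsilon$.

For this index, $\|F(v_i)^{-1}\xi_i'\|\ge\Lambda_2/\Lambda_1$, so $\Theta(F(v_i),\xi_i')\ge1-\epsilon$. Lemma 5 gives an eigenvalue in $W_R$ with relative overlap at least $1-\epsilon-o_P(1)$. Since $\epsilon$ is arbitrary, (7) follows.

**Proof of (ii).** Let $d=\operatorname{dist}(z_*,\operatorname{supp}\rho)$. For large $N$, we have $\mathcal T=\mathcal T_r$ on $W_R$. Cauchy's estimates and the Lipschitz bound give

$$
\mathfrak t(z_*+\ell w)=s^{-1}+\ell\,\mathfrak t'(z_*)w+o(\ell),\qquad |w|\le R.
$$

By (17) and (20), uniformly in $|w|\le R$,

$$
\ell^{-m}\Delta(z_*+\ell w)=(-s)^m\det(I-S'/s)\det\big(\mathfrak t'(z_*)wI+\Gamma\big)+o_P(1).
$$

On the event $\|\Gamma\|\le R/(2K)$, Rouché's theorem gives exactly $m$ zeros w.h.p. Since $\Gamma$ is tight, the first assertion follows.

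Now apply Result 1 with $\eta=N^{-1/2}$. The variable $H_\eta(z_*)$ has mean $\mathsf H(z_*)\ge c$. Its variance is at most $C\mathsf H(z_*)/(Nd^2)=o(\mathsf H(z_*)^2)$.

On $W_R$ we have $\sigma(z)\ge d/2$ and $H_\eta(z)=(1+O(\ell/d))H_\eta(z_*)$. Thus $\epsilon\to0$, and (4) gives $\mathsf H(z_*)\|T\phi\|^2\to1$.

Finally, the nonzero vector $x=\Xi^*\phi/\sqrt N$ satisfies $(I-\mathcal T(z)S_N)x=0$. The second block row of (19) shows that its last $n-m$ coordinates are $O_P(\ell)\|x\|$. Hence $\|T\phi\|^2=(1+o_P(1))|s|^2\|P\phi\|^2$.

**Proof of (iii).** The function $\mathfrak t$ is continuous, vanishes at infinity, and satisfies $\mathfrak t(0)=-1$. So $Z$ is compact and avoids $0$. Outside any fixed neighbourhood of $Z$, the function $|1-s\mathfrak t|$ is bounded below. By (15), all overlaps there are $O(\ell^2)$. This settles the case $Z=\emptyset$.

Otherwise, $\mathsf H(z)/L\to\pi|z|^2\rho(z)$ uniformly near $Z$. Applying (16) on shrinking neighbourhoods of $Z$ gives the upper bound in (8). A minimizer of $|z|^2\rho(z)$ on $Z$ is an embedded regular solution once $K$ is large enough. Part (i) gives the matching lower bound. ∎

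### A.6 Proof of Result 3

Part (i) is contained in Lemma 4.

**Proof of (ii).** Choose $R$ such that $\psi$ vanishes for $|w|\ge R/4$. By Lemmas 5 and 6 and the uniform continuity of $\psi$,

$$
\frac1L\sum_k\psi(w_k,\theta_k)-\frac1L\sum_i\psi\big(v_i,\Theta(F(v_i),\xi_i')\big)\longrightarrow0
$$

in probability. Here we let $N\to\infty$ first and $\delta\to0$ afterwards.

Insert in the second sum a Lipschitz cutoff with values in $[0,1]$. Take it equal to $1$ when $\sigma_{\min}(F)\ge2\delta$ and $\|\xi\|\le1/(2\delta)$. Take it equal to $0$ when $\sigma_{\min}(F)\le\delta$ or $\|\xi\|\ge1/\delta$.

For a deterministic value of $\Gamma$, Lemma 1(a) shows that the resulting sum differs from its mean by $O_P(L^{-1/2})$. Since $N\ell^2=L$, this mean is the integral in (9) with the cutoff inserted.

The summand is uniformly continuous in $\Gamma$, uniformly in $N$ and in the other variables. Also $\#\{i:\lambda_i\in W_R\}=O_P(L)$. A finite net therefore makes the approximation uniform over bounded sets of matrices $\Gamma$. By tightness, it holds at the actual random $\Gamma$.

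It remains to remove the cutoff. In the sum, the error is controlled by Lemma 6. In the integral, it is controlled by (18), Fubini's theorem and the Gaussian tail of $\xi$. Letting $\delta\to0$ proves (9).

**Proof of (iii).** Here $\kappa\to\pi|z_*|^2\rho(z_*)$. Locally uniformly in $w$,

$$
F(w)=aw+b\bar w+\Gamma+o(1)=a(w-w_0)+b\,\overline{(w-w_0)}+o(1).
$$

Since $|\zeta|^2$ is exponential with mean one,

$$
\mathbb P_\zeta\big(\Theta(F,\zeta)\ge\theta\big)=\exp\Big(-\frac{\theta|F|^2}{(1-\theta)\kappa}\Big).
$$

This expression is continuous in $\theta$, and by (7) we have $\theta_k\le2$ w.h.p. in any fixed window. We may therefore approximate indicator functions in (9), which gives (10).

The real-linear map $w\mapsto aw+b\bar w$ has Jacobian $J$. After division by $L$, the integral of (10) over the plane is

$$
\frac{\pi\kappa\rho(z_*)}{|J|}\,\frac{1-\theta}{\theta},
$$

and $\pi\kappa\rho(z_*)\to|b|^2$. Since $w_0$ is tight, letting $R\to\infty$ proves (11). ∎
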